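\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\sfl}{\operatorname{sf}}
\newcommand{\ind}{\operatorname{ind}}

\newenvironment{proof}{\noindent{\it Proof}\rm.}{\hfill $\Box$\medskip}
\newenvironment{proofof}[1]{\bigskip\noindent{\it Proof of~#1.}\rm}{\hfill $\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Eigenvalue inequalities and the least normal curvature of minimally immersed real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\footnotesize
We prove that, in every dimension and codimension, the Veronese embedding is the unique minimizer of the maximal normal curvature among minimal immersions of $\R P^n$ into unit spheres. This answers, for minimal immersions, a question of Petrunin that had been resolved for $n=2$ and $n=3$. The result is a special case of a sharp inequality for arbitrary immersions, in which the mean curvature appears explicitly, and which holds for all non-simply connected spherical space forms. We do not settle Petrunin's question for non-minimal immersions.

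The proof combines a dimension-free upper bound for the Dirichlet eigenvalue of intrinsic balls with a Vafa--Witten inequality for equivariant maps into spheres of arbitrary dimension.
}
\end{abstract}

\section{Introduction}

The problem of finding the least curved immersion of a given closed manifold into a unit ball was raised by Gromov \cite{Gr}. The codimension is unrestricted, and the quantity to be minimized is the maximal normal curvature $\kappa$, that is, the largest curvature of a geodesic of the submanifold regarded as a Euclidean curve. Few sharp values are known. Petrunin \cite{P1} showed that Gromov's tori, for which $\kappa^2=3n/(n+2)$, are optimal, and Chodosh and Li \cite{CL} found the optimal value for $\Sph^n\times\Sph^1$.

For real projective space the natural candidate is the Veronese embedding
\begin{equation}\label{veronese}
[z]\longmapsto \sqrt{\frac{n+1}{n}}\left(zz^{T}-\frac{I}{n+1}\right),\qquad z\in\Sph^n .
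\end{equation}
It is a minimal embedding into a unit sphere, with $\kappa^2=2n/(n+1)$ (see \cite{Sa}). Petrunin \cite{P1,P2} asked whether it is optimal for every $n$, and proved this for $n=2$. Chow and Wan \cite{CW2} settled $n=3$. They observed that a better immersion would produce a metric whose scalar curvature and systole are both too large for the inequality of Bray, Brendle, Eichmair and Neves \cite{BBEN}, which is a three-dimensional result. In \cite{CW1} they obtained complex and quaternionic analogues under the assumption that a fundamental form is harmonic.

For $n\ge4$ the question has, to our knowledge, remained open even for minimal immersions into spheres. The classical characterizations of Veronese submanifolds in that class require stronger hypotheses. Gauchman's pinching theorem \cite{Ga} concerns $\kappa^2\le4/3$, with an improvement in odd dimensions, whereas the conjectured value tends to $2$. Itoh's theorem \cite{It} assumes a lower bound on all sectional curvatures.

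The purpose of this article is to settle the minimal case in all dimensions. We show in Section~4 that every immersion of $\R P^n$ into a unit sphere, with mean curvature vector $h$, satisfies
\begin{equation}\label{intro}
\left(1+\frac{\|h\|_\infty}{n}\right)\kappa^2\ \ge\ \frac{2n}{n+1},
\end{equation}
with equality only for the Veronese embedding. The same inequality holds for every non-simply connected spherical space form, and for a wider class of manifolds described there. Section~5 contains a version for immersions into the ball. We have not been able to remove the term $\|h\|_\infty$, so Petrunin's question in its unrestricted form is not answered here.

Two spectral estimates take the place of the systolic inequality. In Section~2 we use the coordinate functions of the immersion to bound the first Dirichlet eigenvalue of every intrinsic ball of radius $\pi/\kappa$. The test functions for these balls fit together into an odd map of small energy density from the universal cover of $\R P^n$ to a sphere of very high dimension. Such a map is null-homotopic, so Llarull's theorem \cite{Ll} does not apply to it. We show in Section~3 that it nevertheless bounds the first Dirac eigenvalue, and hence the scalar curvature, exactly as a map of nonzero degree would.

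Throughout, manifolds are smooth, closed and connected, of dimension $n\ge2$, and immersed manifolds carry the induced metric. We write $d$ for the intrinsic distance, $B(x,r)$ for an open intrinsic ball, $|B(x,r)|$ for its volume, and $\Delta$ for the Laplace--Beltrami operator. The eigenvalues of $-\Delta$ are $0=\lambda_1<\lambda_2\le\cdots$. For an immersion $X:M\to\Sph^N\subset\R^{N+1}$ we denote by $A$ the second fundamental form in the sphere and by $h$ its trace, so that
\begin{equation}\label{basic}
\Delta X=-nX+h,\qquad \kappa^2=1+\max_{|v|=1}|A(v,v)|^2 .
\end{equation}
We say that $X$ \emph{is the Veronese embedding} if it agrees with (\ref{veronese}) up to a diffeomorphism of the source and a linear isometric inclusion of the target.

\section{Submanifolds of spheres}

No topological assumption is made in this section.

\begin{theorem}\label{balls}
Let $X:M\to\Sph^N$ be an immersion, and set
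$$r=\frac{\pi}{\kappa},\qquad \theta=\frac{\kappa^2}{2}\left(1+\frac{\|h\|_\infty}{n}\right).$$
Assume that $\theta<1$, and put
$$\mu=\frac{\kappa^2}{4}\,\frac{\theta}{1-\theta}.$$
Let $\Sigma\to M$ be a Riemannian covering with $k<\infty$ sheets. Then:
\begin{enumerate}
\item[(I)] For every $x\in\Sigma$,
$$\int_{B(x,r)}\sin^2\frac{\kappa\, d(x,y)}{2}\,dy\ \le\ \theta\,|B(x,r)| .$$
\item[(II)] The first Dirichlet eigenvalue of every ball $B(x,r)$ is at most $\mu$, and $\lambda_k(\Sigma)\le\mu$.
\item[(III)] Let $\tau$ be a deck transformation of order $p$, and let $\zeta=e^{2\pi i/p}$. For every $\mu'>\mu$ there are an integer $j$ and a smooth map $u:\Sigma\to\Sph^{2j-1}\subset\C^j$ such that
$$u\circ\tau=\zeta u\qquad\text{and}\qquad |du|^2\le\mu'\quad\text{on }\Sigma .$$
\end{enumerate}
Here $|du|^2=\sum_i|du(e_i)|^2$ for an orthonormal frame $(e_i)$.
\end{theorem}

For a minimal immersion, $\mu=\kappa^4/(8-4\kappa^2)$ depends on neither the dimension nor the codimension. For the Veronese embedding, the universal cover is a round sphere of radius $2/\kappa$, the balls are hemispheres, and $\mu=n\kappa^2/4$. Thus (I) and (II) are equalities in that case.

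\begin{remark}\rm
The test function used below is the one from Cheng's comparison theorem \cite{Ch}, but no lower bound on the Ricci curvature is assumed. Building equivariant maps into the unit sphere of $L^2$ out of functions of the distance is a familiar device; see \cite{BCG}.
\end{remark}

\begin{proofof}{Theorem~\ref{balls}}
We also write $X$ for the lifted immersion of $\Sigma$, which has the same $\kappa$ and $\|h\|_\infty$. We need the following standard consequences of the curvature bound. They are forms of Schur's bow lemma (compare \cite{P2}), and they hold for any immersion into Euclidean space.

\begin{lemma}\label{bow}
Let $c$ be the image under $X$ of a unit-speed geodesic of $\Sigma$.
\begin{enumerate}
\item[(a)] $|c(\ell)-c(0)|\ge\frac2\kappa\sin\frac{\kappa\ell}{2}$ for $0\le\ell\le2r$.
\item[(b)] The function $\ell\mapsto|c(\ell)-c(0)|$ is nondecreasing on $[0,r]$.
\item[(c)] Distinct points of $\Sigma$ with the same image are at distance at least $2r$, and the injectivity radius of $\Sigma$ is at least $r$.
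\end{enumerate}
\end{lemma}

\begin{proof}
Since $|c''|\le\kappa$, the angle between $c'(s)$ and $c'(t)$ is at most $\kappa|s-t|$. Hence
$$\langle c'(s),c'(t)\rangle\ge\cos\kappa(s-t)\qquad\text{for }|s-t|\le r .$$
Integrating over $s\in[0,\ell]$ with $t=\ell/2$ gives (a). Taking instead $t=\ell\le r$ gives
$\langle c(\ell)-c(0),c'(\ell)\rangle\ge\kappa^{-1}\sin\kappa\ell\ge0$, which is (b).

By (a), $c(\ell)\ne c(0)$ for $0<\ell<2r$. This proves the first part of (c), and shows that closed geodesics have length at least $2r$. The Gauss equation in Euclidean space bounds the sectional curvature above by $\kappa^2$. Klingenberg's lemma now gives the second part of (c).
\end{proof}

Fix $x\in\Sigma$ and let
$$G=\tfrac12|X-X(x)|^2=1-\langle X,X(x)\rangle .$$
For $s<r$ the ball $B(x,s)$ has smooth boundary, and by Lemma~\ref{bow}(b) the outward derivative of $G$ there is nonnegative. Applying the divergence theorem and letting $s\to r$, we obtain
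\begin{equation}\label{flux}
\int_{B(x,r)}\Delta G\ \ge\ 0 .
\end{equation}
By (\ref{basic}),
$$\Delta G=n(1-G)-\langle h,X(x)\rangle\le n\left(1+\frac{\|h\|_\infty}{n}-G\right).$$
So the mean value of $G$ on $B(x,r)$ is at most $1+\|h\|_\infty/n$. On the other hand, Lemma~\ref{bow}(a) gives
\begin{equation}\label{chord}
\sin^2\frac{\kappa\,d(x,y)}{2}\le\frac{\kappa^2}{2}\,G(y),\qquad y\in B(x,r).
\end{equation}
This proves (I).

Let $\chi(s)=\cos(\kappa s/2)$ for $0\le s\le r$, and $\chi(s)=0$ for $s\ge r$. By (I),
\begin{equation}\label{rayleigh}
\frac{\int_\Sigma\chi'(d(x,y))^2\,dy}{\int_\Sigma\chi(d(x,y))^2\,dy}
\ \le\ \frac{\kappa^2}{4}\,\frac{\theta}{1-\theta}=\mu
\qquad\text{for every }x\in\Sigma .
\end{equation}
The left side is the Rayleigh quotient of $\chi(d(x,\cdot))\in H_0^1(B(x,r))$. The balls of radius $r$ about the $k$ points of a fibre are disjoint by Lemma~\ref{bow}(c). Thus (II) follows from the min-max principle.

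To prove (III), choose $\mu<\mu''<\mu'$. We can approximate $\chi$ in $H^1(0,r)$ by smooth real functions $\eta$ that are constant near $0$ and vanish on a neighbourhood of $[r,\infty)$. By compactness, the geodesic spheres of radius less than $r$ have uniformly bounded area, and the denominator in (\ref{rayleigh}) is bounded away from zero. The quotients therefore converge uniformly in $x$. Fix $\eta$ for which the quotient is at most $\mu''$ for all $x$.

The function $\eta(d(x,y))$ is smooth on $\Sigma\times\Sigma$. Define a smooth map $U:\Sigma\to L^2(\Sigma;\C)$ by
$$U(x)(y)=\sum_{a=0}^{p-1}\zeta^a\,\eta\big(d(x,\tau^ay)\big).$$
Since $d(\tau x,\tau^ay)=d(x,\tau^{a-1}y)$, we have $U\circ\tau=\zeta U$. By Lemma~\ref{bow}(c) the $p$ summands have disjoint supports in $\Sigma\times\Sigma$. Therefore
$$\|U(x)\|^2=p\int_\Sigma\eta(d(x,y))^2\,dy,\qquad
\|dU(x)\|^2=p\int_\Sigma\eta'(d(x,y))^2\,dy .$$
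Hence $U$ vanishes nowhere, and $\|dU\|^2\le\mu''\|U\|^2$ at every point.

Let $U_j$ be the orthogonal projection of $U$ onto the complex span of the first $j$ vectors of an orthonormal basis of $L^2(\Sigma;\C)$. The values of $U$, and those of $dU$ on unit vectors, form compact sets, so $U_j\to U$ in $C^1$. For large $j$ the map $u=U_j/\|U_j\|$ is smooth, satisfies $u\circ\tau=\zeta u$, and has
$|du|^2\le\|dU_j\|^2/\|U_j\|^2\le\mu'$.
\end{proofof}

\begin{remark}\label{general}\rm
The sphere was used only to estimate $\Delta G$. Inequalities (\ref{flux}) and (\ref{chord}) hold for every immersion into Euclidean space. Whenever (I) holds with some constant $\theta<1$, statements (II) and (III) follow with the corresponding $\mu$.
\end{remark}

\section{Manifolds admitting equivariant maps into spheres}

Let $\Sigma$ be a simply connected spin manifold of dimension $n$, and let $\tau$ be a diffeomorphism of $\Sigma$ of prime order $p$. We call the pair $(\Sigma,\tau)$ \emph{admissible} if there are an element $\tau_0\in O(n+1)$ of order $p$ without fixed points on $\Sph^n$ and a smooth map $u_0:\Sigma\to\Sph^n$ such that
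\begin{equation}\label{admissible}
u_0\circ\tau=\tau_0\circ u_0,\qquad \deg u_0\not\equiv0\pmod p .
\end{equation}
The basic example is $\Sph^n$ with the antipodal map.

For a metric on $\Sigma$, let $\lambda\ge0$ be the least absolute value of an eigenvalue of the Dirac operator $D_\Sigma$ on the spinor bundle $S$. Friedrich's inequality \cite{Fr} states that
\begin{equation}\label{friedrich}
\lambda^2\ \ge\ \frac{n}{4(n-1)}\min\Scal .
\end{equation}
If $\lambda>0$ and equality holds, then $\Sigma$ carries a Killing spinor and its Ricci curvature is constant, equal to $4(n-1)\lambda^2/n^2$.

\begin{theorem}\label{dirac}
Let $(\Sigma,\tau)$ be admissible, and give $\Sigma$ a $\tau$-invariant metric. Let $u:\Sigma\to\Sph^{2j-1}\subset\C^j$ be a smooth map with $u\circ\tau=\zeta u$, where $\zeta=e^{2\pi i/p}$ and $j$ is arbitrary. Then
\begin{enumerate}
\item[(I)] $\displaystyle \lambda^2\le\frac n4\,\max|du|^2$,
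\item[(II)] $\displaystyle \min\Scal\le(n-1)\max|du|^2$.
\end{enumerate}
\end{theorem}

Both are equalities for the inclusion of the round sphere $\Sph^n$ in $\C^{n+1}$, with $p=2$.

\begin{remark}\rm
Upper bounds for $\lambda$ of topological origin go back to Vafa and Witten \cite{VW}. For maps of nonzero degree to $\Sph^n$, see Baum \cite{Ba} and the sharp results of Herzlich \cite{He} and B\"ar \cite{Bar}. Dirac operators with a potential are used for scalar curvature comparison in \cite{CZ}. To pass to targets of higher dimension we divide by an equivariant Euler class, as in the $K$-theoretic proofs of Borsuk--Ulam type theorems \cite{AT,Fu}.
\end{remark}

\begin{proofof}{Theorem~\ref{dirac}}
Statement (II) follows from (I) and (\ref{friedrich}). In proving (I) we may assume that $\lambda>0$. We refer to \cite{LM} for spin geometry. Clifford multiplication $c(e)$ is skew-adjoint, with $c(e)^2=-|e|^2$.

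We use the spectral flow $\sfl$ of continuous paths of bounded self-adjoint perturbations of a Dirac operator, with invertible endpoints \cite{APS}. It is additive under concatenation and direct sums, and invariant under homotopies that keep the endpoints invertible. It vanishes on paths of invertible operators, and it changes sign when the path is reversed or multiplied by $-1$. If the path commutes with a unitary operator $\hat\tau$ with $\hat\tau^p=1$, let $m_a$ be its spectral flow on the $\zeta^a$-eigenspace of $\hat\tau$, and put
$$\sfl_\tau=\sum_{a=0}^{p-1}m_a\zeta^a .$$
The minimal polynomial of $\zeta$ is $1+z+\dots+z^{p-1}$, so $\sfl_\tau=0$ forces all the $m_a$ to be equal. Thus
\begin{equation}\label{divide}
\sfl_\tau=0\quad\Longrightarrow\quad \sfl\equiv0\pmod p .
\end{equation}

\noindent\underline{The operators associated with $u_0$}:
\medskip

Let $E=T\Sigma\oplus\R^{n+1}$, with the sum of the Levi-Civita and trivial connections. This is a spin bundle of rank $2n+1$. Let $S_0$ be its spinor bundle, of rank $2^n$.

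Since $\deg u_0\ne0$, (\ref{admissible}) gives $\deg\tau=\det\tau_0$. So $d\tau\oplus\tau_0$ preserves the orientation of $E$. As $\Sigma$ is simply connected, the spin structure of $E$ is unique, and $d\tau\oplus\tau_0$ lifts to it. We obtain a unitary automorphism $\hat\tau$ of $S_0$ that covers $\tau$ and is compatible with the connection and with Clifford multiplication. Its $p$-th power is $\pm1$. After multiplication by a constant of modulus one, we may assume that $\hat\tau^p=1$.

For a local orthonormal frame $(e_i)$ of $T\Sigma$, define operators on sections of $S_0$ by
$$D_0=\sum_{i=1}^nc(e_i)\nabla_{e_i},\qquad P_t=D_0+t\sqrt{-1}\,c(u_0).$$
They are self-adjoint and commute with $\hat\tau$. The explicit descriptions in the next proof show that $D_0$ is a direct sum of copies of $\pm D_\Sigma$. Clifford multiplication by $u_0$ anticommutes with each $c(e_i)$, so
\begin{equation}\label{square}
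P_t^2=D_0^2+t^2+t\sqrt{-1}\sum_{i=1}^nc(e_i)\,c\big(du_0(e_i)\big).
\end{equation}
In particular, $P_t$ is invertible for $t=0$ and for large $|t|$.

\begin{lemma}\label{degree}
For all large $T$, the path $(P_t)_{0\le t\le T}$ has spectral flow $\pm\deg u_0$.
\end{lemma}

\begin{proof}
Let $F$ be an irreducible complex Clifford module for $\R^{n+1}$. We write the action as $v\mapsto\gamma(v)$, normalized so that $\gamma(v)$ is self-adjoint and $\gamma(v)^2=|v|^2$. Put $\gamma=\gamma(u_0)$. In both parities $S_0=S\otimes F$. We also write $D_\Sigma$ for the Dirac operator twisted by a trivial bundle.

Suppose first that $n$ is even, and let $\omega$ be the chirality operator of $S$. Then
$$P_t=D_\Sigma+t\,\omega\gamma .$$
Since $\omega P_t\omega=-P_{-t}$, the spectral flow over $[-T,T]$ is twice that over $[0,T]$. Let $F^\pm$ be the $\pm1$-eigenbundles of $\gamma$. The operator $D'=\frac12(D_\Sigma+\gamma D_\Sigma\gamma)$ is the direct sum of the Dirac operators $D_{F^\pm}$ twisted by these bundles. It differs from $D_\Sigma$ by a bounded operator, and it anticommutes with $\omega\gamma$, so that
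$$(D'+t\omega\gamma)^2=D'^2+t^2 .$$
For large $T$ the linear homotopy from $D_\Sigma$ to $D'$ therefore keeps the endpoints $t=\pm T$ invertible. Hence the spectral flow over $[-T,T]$ is the trace of $\omega\gamma$ on $\ker D'$, which is $\ind D^+_{F^+}-\ind D^+_{F^-}$.

The bundles $F^\pm$ are the pull-backs by $u_0$ of the half-spinor bundles of $\Sph^n$. These have equal ranks, and the top components of their Chern characters are opposite generators of $H^n(\Sph^n;\mathbb Z)$. By the Atiyah--Singer theorem the difference of the indices is $\pm2\deg u_0$, as required.

Suppose now that $n$ is odd. The module $F$ splits into its two half-spin spaces, which $\gamma$ exchanges, and
$$P_t=\begin{pmatrix}D_\Sigma&t\,b^*\\ t\,b&-D_\Sigma\end{pmatrix}.$$
Here the unitary matrix function $b$ is the pull-back by $u_0$ of the Bott generator of $K^1(\Sph^n)$. For $0\le s\le1$ put
$$L_s=(1-s)D_\Sigma+s\,b^*D_\Sigma b,\qquad
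C_{s,t}=\begin{pmatrix}D_\Sigma&t\\ t&-L_s\end{pmatrix}.$$
The path $P_t$ is unitarily conjugate to $C_{1,t}$. We have $C_{0,t}^2=D_\Sigma^2+t^2$, and $C_{s,t}-C_{0,t}$ is uniformly bounded. So $C_{s,t}$ is invertible on the sides $s=0$ and $t=T$ of the rectangle $[0,1]\times[0,T]$. It follows that
$$\sfl(P_t)=-\sfl(C_{s,0})=\sfl(L_s).$$
By \cite[Section~7]{APS} (see also \cite{Ge}), $\sfl(L_s)$ is, up to sign, the index of the Dirac operator of $\Sigma\times\Sph^1$ twisted by the bundle with clutching function $b$. That bundle is pulled back from a bundle on $\Sph^n\times\Sph^1$ whose Chern character is its rank plus a generator of the top integral cohomology. The $\hat A$-genus of $\Sigma\times\Sph^1$ is zero, so the index is $\pm\deg u_0$.
\end{proof}

From Lemma~\ref{degree}, (\ref{admissible}) and (\ref{divide}) we conclude that, for large $T$,
\begin{equation}\label{nonzero}
\sfl_\tau(P_t)_{0\le t\le T}\ne0 .
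\end{equation}

\noindent\underline{Passage from $u_0$ to $u$}:
\medskip

Let $\Lambda$ be the exterior algebra of $\C^j$, and let $\varepsilon$ be its parity operator. On $S_0\otimes\Lambda$, let $e\in E$ act by $c(e)\otimes\varepsilon$, and let $w\in\C^j$ act by $1\otimes(w\wedge\,\cdot\,-\iota_w)$, where $\iota_w$ is the adjoint of $w\wedge\cdot$. This defines a Clifford action $\tilde c$ of the real bundle $E\oplus\C^j$. Extend $\hat\tau$ by letting it act on $\Lambda^q\C^j$ as $\zeta^q$. The action $\tilde c$ is then equivariant, with $\tau$ acting on $\C^j$ as $\zeta$.

For $0\le s\le\pi/2$ consider the equivariant maps of unit length
$$v_s=(\cos s\;u_0,\ \sin s\;u):\Sigma\to\R^{n+1}\oplus\C^j,$$
and the self-adjoint operators
$$Q_{s,t}=D_0\otimes\varepsilon+t\sqrt{-1}\,\tilde c(v_s),$$
which commute with $\hat\tau$. We compute $Q_{s,t}^2$ as in (\ref{square}) and use $\sum_i|dv_s(e_i)|\le\sqrt n\,|dv_s|$. For $t\ge0$ this gives
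\begin{equation}\label{lower}
\|Q_{s,t}\psi\|_{L^2}^2\ \ge\ \Big(\lambda^2+t^2-t\sqrt n\,\max|dv_s|\Big)\|\psi\|_{L^2}^2 .
\end{equation}
So $Q_{s,0}$ and $Q_{s,T}$ are invertible for all $s$ when $T$ is large, and $\sfl_\tau(Q_{s,t})_{0\le t\le T}$ does not depend on $s$. At $s=0$ we have $Q_{0,t}=P_t\otimes\varepsilon$. By (\ref{nonzero}),
$$\sfl_\tau(Q_{0,t})=\sum_{q=0}^j(-1)^q\binom jq\zeta^q\;\sfl_\tau(P_t)=(1-\zeta)^j\,\sfl_\tau(P_t)\ne0 .$$
Hence $Q_{\pi/2,t}$ has a nonzero kernel for some $t$. Since $v_{\pi/2}=(0,u)$, inequality (\ref{lower}) yields
$$\lambda^2\le t\sqrt n\,\max|du|-t^2\le\frac n4\max|du|^2 ,$$
which is (I).
\end{proofof}

\section{Applications to real projective spaces and spherical space forms}

We call a manifold $M$ \emph{admissible} if its fundamental group is finite and its universal cover $\Sigma$ has a deck transformation $\tau$ for which $(\Sigma,\tau)$ is admissible. The following manifolds are admissible:
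\begin{itemize}
\item[-] $\R P^n$, and every spherical space form $\Sph^n/\Gamma$ with $\Gamma\ne\{1\}$;
\item[-] every manifold homotopy equivalent to such a space form;
\item[-] the connected sum of any of these with a simply connected spin manifold.
\end{itemize}
Indeed, in each case the universal cover is spin, and the natural map to $\Sph^n/\Gamma$ lifts to a $\Gamma$-equivariant map of degree $\pm1$. Any element of $\Gamma$ of prime order can serve as $\tau$.

\begin{theorem}\label{main}
Let $M$ be an admissible manifold of dimension $n\ge2$, and let $X:M\to\Sph^N$ be an immersion. With the notation of Theorem~\ref{balls}:
\begin{enumerate}
\item[(I)] If $\theta<1$, then $\min\Scal\le(n-1)\mu$.
\item[(II)] In all cases,
$$\left(1+\frac{\|h\|_\infty}{n}\right)\kappa^2\ \ge\ \frac{2n}{n+1}.$$
\item[(III)] Equality holds in {\rm(II)} if and only if $M$ is diffeomorphic to $\R P^n$ and $X$ is the Veronese embedding.
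\end{enumerate}
\end{theorem}

Taking $h=0$ and using (\ref{basic}), we obtain the answer to Petrunin's question for minimal immersions.

\begin{corollary}\label{minimal}
For every $n\ge2$, every minimal immersion of $\R P^n$ into a unit sphere satisfies
$$\kappa^2\ge\frac{2n}{n+1},\qquad\text{that is,}\qquad \max_{|v|=1}|A(v,v)|^2\ge\frac{n-1}{n+1}.$$
Equality holds only for the Veronese embedding. For minimal immersions of all other admissible manifolds, in particular of lens spaces of order at least three, the inequality is strict.
\end{corollary}

\begin{proofof}{Theorem~\ref{main}}
Let $\Sigma$ be the universal cover of $M$, and suppose that $\theta<1$. We apply Theorem~\ref{dirac}(I) to the maps of Theorem~\ref{balls}(III) and let $\mu'\to\mu$. This gives $\lambda^2\le n\mu/4$, and (I) follows from (\ref{friedrich}).

For a lower bound on the scalar curvature we use the averaged Gauss equation, as in \cite{P1,CW2}. The mean of $|A(v,v)|^2$ over a unit tangent sphere is
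$$\frac{2|A|^2+|h|^2}{n(n+2)},$$
and this is at most $\kappa^2-1$. Consequently
$$\Scal=n(n-1)+|h|^2-|A|^2\ \ge\ \frac n2\big(3n-(n+2)\kappa^2\big)+\frac32|h|^2 .$$

The Veronese embedding gives equality in (II). To prove (II) and (III), it thus suffices to assume that
\begin{equation}\label{assume}
\left(1+\frac{\|h\|_\infty}{n}\right)\kappa^2\le\frac{2n}{n+1}
\end{equation}
and to show that $X$ is the Veronese embedding. By (\ref{assume}) we have $\theta\le n/(n+1)$, so $\mu\le n\kappa^2/4$. Therefore
\begin{equation}\label{chain}
\frac n2\big(3n-(n+2)\kappa^2\big)\ \le\ \min\Scal\ \le\ \frac{4(n-1)}{n}\lambda^2\ \le\ \frac{n(n-1)}{4}\kappa^2 .
\end{equation}
The last member minus the first equals $\frac{3n}{4}\big((n+1)\kappa^2-2n\big)$, so $\kappa^2\ge2n/(n+1)$. Comparing with (\ref{assume}), we find that $\kappa^2=2n/(n+1)$, that $h=0$, and that equality holds throughout (\ref{chain}).

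In particular $\lambda=n\kappa/4$, and Friedrich's inequality is an equality. So $\Sigma$ has constant Ricci curvature $(n-1)\kappa^2/4$. By Lemma~\ref{bow}(c), each nontrivial deck transformation moves every point by at least $2\pi/\kappa$, which is Myers' upper bound for the diameter. Cheng's maximal diameter theorem \cite{Ch} shows that $\Sigma$ is a round sphere of radius $2/\kappa$. The only nontrivial deck transformation is then the antipodal map, and $M$ is a round $\R P^n$.

It remains to identify $X$. Represent points of $M$ by unit vectors $z\in\R^{n+1}$. Since $M$ has diameter $r$, inequality (\ref{chord}) holds, by continuity, for all pairs of points. It reads
$$1-\langle z,z'\rangle^2\ \le\ \frac{n}{n+1}\Big(1-\big\langle X([z]),X([z'])\big\rangle\Big).$$
As $\Delta X=-nX$, the map $X$ has mean zero. So, for each $z$, both sides have mean $n/(n+1)$ with respect to $z'$, and they coincide. Hence
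$$\big\langle X([z]),X([z'])\big\rangle=\frac{n+1}{n}\left(\langle z,z'\rangle^2-\frac1{n+1}\right).$$
These are the inner products of the vectors (\ref{veronese}). Therefore $X$ is the composition of (\ref{veronese}) with a linear isometry.
\end{proofof}

\section{Submanifolds of the unit ball}

For an immersion $X$ into the closed unit ball of a Euclidean space, put
$$w=X+\frac1n\Delta X,\qquad \delta=\|w\|_\infty .$$
If $X$ lies in the boundary sphere, then $w=h/n$. Conversely, if $w=0$, then $X$ is normal to $M$, so $|X|$ is constant, and $0=\frac12\Delta|X|^2=n-n|X|^2$. Thus $\delta=0$ exactly when $X$ is a minimal immersion into the unit sphere.

\begin{theorem}\label{ball}
Every immersion of an admissible manifold $M$ into a closed unit ball satisfies
$$(1+6\delta)\,\kappa^2\ \ge\ \frac{2n}{n+1},$$
with equality only for the Veronese embedding.
\end{theorem}

\begin{proof}
Assume that $(1+6\delta)\kappa^2\le2n/(n+1)$. At a maximum point of $|X|$ all normal curvatures are at least $1$, so $r=\pi/\kappa\le\pi$. On the universal cover, the function $G=\frac12|X-X(x)|^2$ satisfies
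$$\frac1n\Delta G=1-G-\frac12\big(|X|^2-|X(x)|^2\big)+\langle w,X-X(x)\rangle .$$
Since $\Delta X$ is normal, the gradient of $\frac12|X|^2$ is the tangential part of $w$. Hence
$$\frac1n\Delta G\le1-G+(\pi+2)\delta\qquad\text{on }B(x,r).$$
By Remark~\ref{general}, the conclusions of Theorem~\ref{balls} hold with $\theta=\frac12\kappa^2(1+6\delta)\le n/(n+1)$, and so with $\mu\le n\kappa^2/4$.

We now use the following result of Chow and Wan \cite[Proposition~2.3]{CW2}. Let $g$ be the metric induced by an immersion of a closed $n$-manifold into the unit ball with $\kappa^2<2n/(n+1)$. Then the metric
$$\hat g=\exp\left(\frac{3n}{2(n-1)}\big(1-|X|^2\big)\right)g$$
has scalar curvature greater than $n(n-1)\kappa^2/4$ at every point.

Since $\hat g\ge g$, the maps of Theorem~\ref{balls}(III) also satisfy $|du|^2\le\mu'$ with respect to $\hat g$. Theorem~\ref{dirac}(II) then gives $\min\Scal_{\hat g}\le n(n-1)\kappa^2/4$. This excludes $\kappa^2<2n/(n+1)$. Hence $\kappa^2=2n/(n+1)$ and $\delta=0$, and Theorem~\ref{main}(III) applies.
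\end{proof}

\begin{remark}\rm
The mean curvature enters these results only through the estimate of $\Delta G$, which leads to the mean value inequality in Theorem~\ref{balls}(I). That is the step that would have to be replaced in order to answer Petrunin's question for all immersions by this method.
\end{remark}

\end{document}
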